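\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
\textbf{A Short Proof of Two CLTs for Sparse Random Matrices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let \(A\) be the adjacency matrix of an Erd\H{o}s--R\'enyi graph \(G(n,p_n),\) with or without loops. Diaconu obtained a central limit theorem for the traces of high powers of \(A\) by the method of moments, and deduced that the largest eigenvalue \(\lambda_1(A)\) has Gaussian fluctuations when \(n\min(p_n,1-p_n)\geq B(\log n)^4.\) This paper gives an elementary proof of both results, in the opposite order. The Efron--Stein inequality shows that the difference between \(\lambda_1(A)\) and the average degree has negligible variance, and the trace CLT then follows from the mean value theorem. The argument yields the eigenvalue CLT as soon as \(np_n\gg\log n\) and \(n^2(1-p_n)\to\infty.\)
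\end{abstract}

\section{Introduction}\label{intro}

The adjacency matrix \(A\) of the Erd\H{o}s--R\'enyi graph \(G(n,p_n)\) is a rank one matrix plus centered noise. If the graph is not too sparse, the first of its eigenvalues \(\lambda_1(A)\geq\dots\geq\lambda_n(A)\) lies near \(np_n,\) far from all the others. F\"uredi and Koml\'os~\cite{fk} proved that it is asymptotically normal for constant \(p_n\) by comparing it with the average degree. Erd\H{o}s et al.~\cite{ekyy} established
\begin{equation}\label{eigclt}
\frac{\lambda_1(A)-\E[\lambda_1(A)]}{\sqrt{p_n(1-p_n)}}\Rightarrow N(0,2)
\end{equation}
when \(np_n\) exceeds a large enough power of \(\log n\) and \(p_n\) stays away from \(1.\) Their proof expands \(\lambda_1(A)\) in powers of the noise and controls the terms by large deviation estimates; Chakrabarty et al.~\cite{cch} extended this approach to inhomogeneous graphs.

Diaconu~\cite{diaconu} took another route. With \(\tilde p_n=\min(p_n,1-p_n)\) and \(n\tilde p_n\to\infty,\) she showed that for some \(c_0>0,\)
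\begin{equation}\label{dtrace}
\frac{\tr(A^{2m})-\E[\tr(A^{2m})]}{2m(np_n)^{2m-1}\sqrt{p_n(1-p_n)}}\Rightarrow N(0,2)
\qquad\text{if}\quad \frac{\log n}{c_0\log(n\tilde p_n)}\leq m\leq c_0(n\tilde p_n)^{1/4},
\end{equation}
by adapting the cycle counting of Sinai and Soshnikov~\cite{ss} to compute every moment of this ratio. From (\ref{dtrace}) she derived (\ref{eigclt}) for \(n\tilde p_n\geq B(\log n)^4,\) with \(B\) a universal constant. Her paper also records the conjecture, attributed there to \cite{ekyy}, that \(np_n\gg\log n\) is enough.

The two theorems below contain both results of \cite{diaconu}, and the first reaches the conjectured range.

\begin{theorem}\label{theig}
Let \(A=(a_{ij})_{1\leq i,j\leq n}\) be a symmetric matrix whose entries \((a_{ij})_{i\leq j}\) are independent Bernoulli\((p_n)\) variables. If \(np_n/\log n\to\infty\) and \(n^2(1-p_n)\to\infty,\) then (\ref{eigclt}) holds, and
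\[\Var(\lambda_1(A))=(2+o(1))\,p_n(1-p_n).\]
\end{theorem}

The condition on \(1-p_n\) is necessary for (\ref{eigclt}). If it fails, then along a subsequence all entries of \(A\) equal \(1\) with probability bounded away from zero, which rules out a continuous limit law.

\begin{theorem}\label{thtr}
Let \(A\) be as above, with \(np_n\to\infty\) and \(n^2(1-p_n)\to\infty.\) If \(k=k_n\in\mathbb N\) satisfies \(\frac{16\log n}{\log(np_n)}\leq k\leq(np_n)^{1/4},\) then
\begin{equation}\label{trclt}
\frac{\tr(A^{k})-\E[\tr(A^{k})]}{k(np_n)^{k-1}\sqrt{p_n(1-p_n)}}\Rightarrow N(0,2).
\end{equation}
\end{theorem}

Since \(\tilde p_n\leq p_n,\) the case \(k=2m\) gives (\ref{dtrace}) with \(c_0=1/8.\) Odd powers are covered too. Both theorems also hold for simple graphs, that is, when the diagonal of \(A\) is zero (see the end of section~\ref{secttr}).

The work closest in method is that of Lugosi et al.~\cite{lmz}, who proved \(\Var(\lambda_1(A))=O(p_n)\) for \(np_n\geq C(\log n)^3.\) They apply the Efron--Stein inequality to \(\lambda_1(A),\) bound the effect of one entry through the leading eigenvector as in Alon et al.~\cite{akv}, and control that eigenvector entrywise following Mitra~\cite{mitra}. The proof here starts from their computation and changes it in two ways. First, the average degree is subtracted before the inequality is applied, so that a variance bound yields a limit law. Treating a remainder like this is a standard device; see \cite{vbk} for a recent use on \(G(n,p_n).\) Second, no entrywise control is needed: the one nontrivial sum that appears is bounded in terms of itself by the Cauchy--Schwarz inequality (Lemma~\ref{lemvec}). As a result, there is no series expansion, local law, or computation of moments of the centered trace. The only enumeration is the crude count in Lemma~\ref{lemnorm}, and the only outside tools are the inequalities of Weyl and Efron--Stein and Lindeberg's CLT.

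Section~\ref{secteig} proves Theorem~\ref{theig}, and section~\ref{secttr} derives Theorem~\ref{thtr} from it.

\section{Eigenvalue CLT}\label{secteig}

Write \(p=p_n,\) \(d=np,\) \(\sigma^2=p(1-p),\) \(\lambda=\lambda_1(A),\) and let \(v=n^{-1/2}[1\ 1\ \dots\ 1]^T,\) a unit vector. Put
\[\tilde A=A-dvv^T=(a_{ij}-p)_{1\leq i,j\leq n},\qquad X=\frac{\|\tilde A\|}{d}.\]
Here \(\|\cdot\|\) is the operator norm of a matrix or the Euclidean norm of a vector, while \(\|Y\|_q=(\E[|Y|^q])^{1/q}\) for a random variable \(Y.\) The eigenvalues of \(dvv^T\) are \(d,0,\dots,0,\) so Weyl's inequality gives
\begin{equation}\label{weyl}
|\lambda-d|\leq dX,\qquad |\lambda_j(A)|\leq dX\quad(2\leq j\leq n).
\end{equation}
Under the hypotheses of either theorem,
\begin{equation}\label{nsigma}
n^2\sigma^2\geq\tfrac12\min\big(nd,\,n^2(1-p)\big)\to\infty.
\end{equation}

The goal is to compare \(\lambda\) with the average degree \(v^TAv.\) Subsection~\ref{subnorm} shows that \(X\) is small, subsection~\ref{subvec} gives two deterministic bounds on the leading eigenvector, and subsection~\ref{sublaw} inserts these in the Efron--Stein inequality.

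\subsection{Norm of \(\tilde A\)}\label{subnorm}

A rough version of the trace method of \cite{fk} suffices.

\begin{lemma}\label{lemnorm}
If \(q\geq2\) is an even integer with \(\log n\leq q\leq d,\) then \(\|X\|_q\leq6\sqrt{q/d}.\)
\end{lemma}

\begin{proof}
Expand \(\E[\tr(\tilde A^q)]\) as the sum of \(\E[\tilde a_{i_0i_1}\cdots\tilde a_{i_{q-1}i_q}]\) over all cycles \((i_0,\dots,i_q)\) with \(i_q=i_0.\) Call step \(t\in\{1,\dots,q\}\) \emph{fresh} if \(i_t\notin\{i_0,\dots,i_{t-1}\}.\) There are at most \(n\binom qs n^sq^{q-s}\) cycles with \(s\) fresh steps: choose \(i_0,\) the positions of the fresh steps, their endpoints, and an earlier vertex for each other step.

The fresh steps use \(s\) distinct undirected edges. A cycle contributes only if each of its edges is used at least twice, which forces \(s\leq q/2.\) Its contribution is then at most \(p^s\) in absolute value, because \(|\E[\tilde a_{ij}^r]|\leq\E[\tilde a_{ij}^2]\leq p\) for \(r\geq2.\) As \(q\leq d,\)
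\[\E[\|\tilde A\|^q]\leq\E[\tr(\tilde A^q)]\leq n\sum_{s\leq q/2}\binom qs d^sq^{q-s}\leq n\,2^q(qd)^{q/2}.\]
Hence \(\|X\|_q\leq2n^{1/q}\sqrt{q/d}\leq2e\sqrt{q/d}.\)
\end{proof}

\subsection{Leading Eigenvector of \(A\)}\label{subvec}

For each value of \(A,\) fix a unit vector \(u\) with \(Au=\lambda u,\) and let
\[b_{ij}=u_iu_j-\frac1n\]
be the entries of \(uu^T-vv^T.\) Note that
\begin{equation}\label{frob}
\sum_{i,j}b_{ij}^2=2-2(u^Tv)^2\leq2.
\end{equation}

\begin{lemma}\label{lemvec}
If \(X\leq1/10\) and every row sum of \(A\) is at most \(3d,\) then
\[(a)\ \ \sum_{i,j}a_{ij}b_{ij}^2\leq8pX,\qquad\qquad(b)\ \ \sum_{i,j}b_{ij}^2\leq\frac{3\|\tilde Av\|^2}{d^2}.\]
\end{lemma}

Part \((a)\) is the main step. Its first inequality is the Cauchy--Schwarz bound that Tran et al.~\cite{tvw} use to estimate \(\max_i|u_i|;\) here it is summed over \(i\) instead. Part \((b)\) is the usual argument of Davis and Kahan~\cite{dk}.

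\begin{proof}
\((a)\) Let \(w=(u_i^2)_{1\leq i\leq n}\) and \(Q=w^TAw=\sum_{i,j}a_{ij}u_i^2u_j^2.\) For each \(i,\)
\[\lambda^2w_i=\Big(\sum_ja_{ij}u_j\Big)^2\leq\Big(\sum_ja_{ij}\Big)\Big(\sum_ja_{ij}u_j^2\Big)\leq3d\,(Aw)_i.\]
Multiplying by \(w_i\) and summing gives \(\lambda^2\|w\|^2\leq3dQ.\) Since \(\lambda\geq0.9d\) by (\ref{weyl}), it follows that \(\|w\|^2\leq4Q/d.\) On the other hand, \(v^Tw=n^{-1/2},\) so
\[Q=d(v^Tw)^2+w^T\tilde Aw\leq p+dX\|w\|^2\leq p+4XQ.\]
Thus \(Q\leq p/(1-4X)\leq p(1+7X).\) Now expand the square, and use \(v^TAv\leq\lambda\) and \(\lambda\geq d(1-X):\)
\[\sum_{i,j}a_{ij}b_{ij}^2=Q-\frac{2\lambda}{n}+\frac{v^TAv}{n}\leq Q-\frac\lambda n\leq p(1+7X)-p(1-X)=8pX.\]

\((b)\) Write \(v=\alpha u+z\) with \(z\perp u.\) By (\ref{frob}), \(\sum_{i,j}b_{ij}^2=2\|z\|^2.\) The two terms on the right of
\[\tilde Av=(A-dI)v=\alpha(\lambda-d)u+(A-dI)z\]
are orthogonal, and the eigenvalues of \(A\) on \(u^\perp\) are at most \(d/10\) by (\ref{weyl}). Therefore \(\|\tilde Av\|\geq0.9d\|z\|,\) and the claim follows.
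\end{proof}

\subsection{Asymptotic Law of \(\lambda_1(A)\)}\label{sublaw}

The Efron--Stein inequality (\cite{es}; see theorem 3.1 in \cite{blm} for this form) states the following. If \(F\) is a square integrable function of finitely many independent variables, and \(F^{(l)}\) is its value after the \(l\)th variable is replaced by an independent copy, then
\begin{equation}\label{efronstein}
\Var(F)\leq\sum_l\E\big[(F-F^{(l)})_+^2\big].
\end{equation}

\begin{proposition}\label{propvar}
Under the hypotheses of Theorem~\ref{theig}, \(\Var(\lambda-v^TAv)=o(\sigma^2).\)
\end{proposition}

\begin{proof}
Let \(F(A)=\lambda_1(A)-v^TAv.\) Fix \(i\leq j,\) and obtain \(A'\) from \(A\) by replacing \(a_{ij}=a_{ji}\) with an independent copy \(a'_{ij}.\) Since \(\lambda_1(A)=u^TAu\) and \(\lambda_1(A')\geq u^TA'u,\)
\[F(A)-F(A')\leq u^T(A-A')u-v^T(A-A')v=(2-\delta_{ij})(a_{ij}-a'_{ij})\,b_{ij}.\]
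The factor \(b_{ij}\) depends only on \(A,\) and \(\E[(a_{ij}-a'_{ij})^2\mid A]=(1-p)a_{ij}+p(1-a_{ij}).\) Hence (\ref{efronstein}) gives
\[\Var(F)\leq2\,\E[S],\qquad S:=(1-p)\sum_{i,j}a_{ij}b_{ij}^2+p\sum_{i,j}b_{ij}^2,\]
where the sums run over all ordered pairs. By (\ref{frob}), \(S\leq2\) always.

Take \(q=2\lceil2\log n\rceil\) and \(\epsilon=18\sqrt{q/d},\) so that \(\epsilon\to0.\) Let \(\mathcal E\) be the event that \(X\leq\epsilon\) and all row sums of \(A\) are at most \(3d.\) For large \(n,\) Lemma~\ref{lemnorm} and Markov's inequality give \(\Prob(X>\epsilon)\leq3^{-q}\leq n^{-4}.\) A given row sum exceeds \(3d\) with probability at most \(e^{-3d}(1+(e-1)p)^n\leq e^{-d}.\) Since \(d/\log n\to\infty,\) eventually \(\Prob(\mathcal E^c)\leq2n^{-4}\) and \(\epsilon\leq1/10.\)

Apply Lemma~\ref{lemvec} on \(\mathcal E\) and the bound \(S\leq2\) on \(\mathcal E^c.\) As \(\E[\|\tilde Av\|^2]=\frac1n\sum_i\Var(\sum_ja_{ij})=n\sigma^2,\)
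\begin{equation}\label{final}
\E[S]\leq8\epsilon\sigma^2+\frac{3p}{d^2}\,\E[\|\tilde Av\|^2]+\frac4{n^4}=\Big(8\epsilon+\frac3d\Big)\sigma^2+\frac4{n^4},
\end{equation}
which is \(o(\sigma^2)\) by (\ref{nsigma}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theig}]
The variable
\[L=\frac{v^TAv-\E[v^TAv]}{\sigma}=\frac2{n\sigma}\sum_{i<j}\tilde a_{ij}+\frac1{n\sigma}\sum_i\tilde a_{ii}\]
has variance \(2-\frac1n.\) Its summands are independent, centered, and bounded by \(2/(n\sigma),\) which tends to \(0\) by (\ref{nsigma}). Lindeberg's CLT gives \(L\Rightarrow N(0,2).\) By Proposition~\ref{propvar}, \((\lambda-\E[\lambda])/\sigma-L\to0\) in \(L^2,\) and both assertions follow.
\end{proof}

\section{Trace CLT}\label{secttr}

For the powers in Theorem~\ref{thtr}, the trace is dominated by \(\lambda^k,\) and \(x\mapsto x^k\) is almost linear on the scale on which \(\lambda\) fluctuates. Both approximations are made in \(L^1,\) so they also take care of the centering.

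\begin{proof}[Proof of Theorem~\ref{thtr}]
The bounds on \(k\) imply \(d^{1/4}\log d\geq16\log n,\) and so \(d^{1/3}/\log n\to\infty.\) In particular Theorem~\ref{theig} applies: with \(\mu=\E[\lambda]\) and \(Z=(\lambda-\mu)/\sigma,\)
\[Z\Rightarrow N(0,2),\qquad\|Z\|_2=O(1).\]
Let \(q=2\lceil d^{1/3}\rceil.\) For large \(n,\) \(\max(2k,\log n)\leq q\leq d,\) and Lemma~\ref{lemnorm} gives \(\delta:=\|X\|_q=O(d^{-1/3}).\) Thus \(k\delta\to0,\) and eventually \(\delta^k\leq d^{-k/4}\leq n^{-4}.\)

First, (\ref{weyl}) and (\ref{nsigma}) yield
\begin{equation}\label{bulk}
\frac{\E[|\tr(A^k)-\lambda^k|]}{kd^{k-1}\sigma}\leq\frac{nd^k\,\E[X^k]}{kd^{k-1}\sigma}\leq\frac{n^2\delta^k}{\sigma}\leq\frac1{n^2\sigma}\to0.
\end{equation}

Second, by the mean value theorem,
\[\frac{\lambda^k-\mu^k}{kd^{k-1}\sigma}=\theta^{k-1}Z\]
for some \(\theta\) between \(\lambda/d\) and \(\mu/d.\) By (\ref{weyl}), \(|\theta-1|\leq\max(X,\E[X])\leq Y:=X+\delta,\) whence
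\[|\theta^{k-1}-1|\leq(1+Y)^k-1=\sum_{j=1}^k\binom kjY^j.\]
Since \(\|Y\|_{2j}\leq\|Y\|_q\leq2\delta\) for \(j\leq k,\) the Cauchy--Schwarz inequality gives
\begin{equation}\label{linear}
\E\Big[\Big|\frac{\lambda^k-\mu^k}{kd^{k-1}\sigma}-Z\Big|\Big]\leq\|Z\|_2\sum_{j=1}^k\binom kj\|Y\|_{2j}^j\leq\|Z\|_2\big((1+2\delta)^k-1\big)\to0.
\end{equation}

Together, (\ref{bulk}) and (\ref{linear}) show that \((\tr(A^k)-\mu^k)/(kd^{k-1}\sigma)=Z+R\) with \(\E[|R|]\to0.\) As \(\E[Z]=0,\) the ratio in (\ref{trclt}) equals \(Z+R-\E[R],\) which converges in law to \(N(0,2).\)
\end{proof}

Finally, suppose the diagonal of \(A\) is zero, and keep the definition \(\tilde A=A-dvv^T.\) The deterministic statements (\ref{weyl}) and Lemma~\ref{lemvec} are unaffected, and section~\ref{secteig} changes in three places.
\begin{itemize}
\item The count in Lemma~\ref{lemnorm} applies to the centered matrix \(\tilde A+pI,\) for which cycles with a loop contribute \(0.\) Hence \(\|X\|_q\leq2e\sqrt{q/d}+1/n\leq6\sqrt{q/d},\) using \(q/d\geq2/n.\)
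\item In Proposition~\ref{propvar} only the entries with \(i<j\) are resampled, and \(\E[\|\tilde Av\|^2]=(n-1)\sigma^2+p^2.\) This adds at most \(3p/n^2\) to (\ref{final}), which is \(o(\sigma^2)\) because \(n^2(1-p)\to\infty.\)
\item The diagonal sum disappears from \(L,\) whose variance becomes \(2-\frac2n.\)
\end{itemize}
The proof of Theorem~\ref{thtr} uses only (\ref{weyl}), (\ref{nsigma}), Lemma~\ref{lemnorm} and Theorem~\ref{theig}, so both theorems hold for simple graphs.

\end{document}
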